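\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rrule}[theorem]{Rule}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Definitions and Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Bounded-excess flows in cubic graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
An $(r,\alpha)$-flow in a graph is an orientation together with edge values in $[1,r-1]$, such that inflow and outflow differ by at most $\alpha$ at each vertex. Tarsi proved that a $(3\frac12,\frac12)$-flow exists in all cubic graphs, with or without bridges, and that this is best possible. We give a short proof, in which the flow is written down explicitly and the only external tool is Tutte's $1$-factor theorem. The same construction gives a $(4,\frac13)$-flow in every bridgeless cubic graph, which answers a question of Tarsi.
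\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Graphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length $2$.

\begin{definition}
Let $f$ be a real function on the edges of an oriented graph. The {\bf excess} $\ex(v)$ of a vertex $v$ is the sum of $f$ over the edges leaving $v$, minus its sum over the edges entering $v$. For $r\geq2$ and $\alpha\geq0$, we call $f$ an {\bf $(r,\alpha)$-flow} if all its values lie in $[1,r-1]$ and $|\ex(v)|\leq\alpha$ for all $v$. An undirected graph has an $(r,\alpha)$-flow if one of its orientations has one.
\end{definition}

This relaxation of nowhere-zero flows is due to Tarsi \cite{tarsi}, whose main result is the existence of a $(3\frac12,\frac12)$-flow in every cubic graph. His proof, the only one we know of, starts from an extremal factor of paths and cycles, whose structure was worked out in a series of claims by Esperet, Mazzuoccolo and Tarsi \cite{emt}. The components of the factor are arranged in a tree and colored recursively, so as to satisfy a cut inequality for every set of vertices. Hall's theorem then supplies an orientation, and Hoffman's circulation theorem supplies the flow.

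Graphs with a perfect matching were known to be much easier. For these, a short argument in \cite{emt} (where a similar one is attributed to Steffen) finds a bisection with small monochromatic components by $2$-coloring the union of two matchings. Tarsi remarks that it can be modified to give his theorem for such graphs. We borrow that coloring.

Our contribution is to make the easy argument cover all cubic graphs. We double the flow values, cut the bridges, and give an explicit flow on each piece in which every cut bridge carries $2$ or $3$. On one such bridge of our choice, both values are available, and this lets us glue the pieces back together. No extremal factor, cut inequality or circulation theorem is needed.

The proof occupies Section \ref{main}. Section \ref{tight} derives the tightness of the theorem and its formulation in terms of bisections. No result of \cite{emt} or \cite{tarsi} is assumed.

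\subsection{A matching lemma}

Tutte's theorem \cite{tutte} states that a graph with no perfect matching has a set $T$ of vertices whose deletion leaves more than $|T|$ components of odd order. We need one standard consequence, essentially Sch\"onberger's form \cite{schon} of Petersen's theorem, and we include the usual proof.

\begin{lemma}\label{match}
Let $e=uv$ be an edge of a cubic graph $G$. If no edge other than $e$ is a bridge, then some perfect matching of $G$ contains $e$.
\end{lemma}

\begin{proof}
Otherwise, apply Tutte's theorem to $G-u-v$ and put $S=T\cup\{u,v\}$. As $G$ has even order, $G-S$ has at least $|T|+2=|S|$ odd components. Each sends an odd number of edges to $S$, none of them a bridge, and hence at least three. But $e$ has both ends in $S$, so $S$ receives at most $3|S|-2$ edges, a contradiction.
\end{proof}

\section{All cubic graphs have $(3\frac12,\frac12)$-flows}\label{main}

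\begin{theorem}[Tarsi \cite{tarsi}]\label{flow}
If $G$ is a cubic graph, then $G$ has a $(3\frac12,\frac12)$-flow.
\end{theorem}

We prove a version which allows vertices of degree $1$.

\begin{notation}
\leavevmode
\begin{itemize}
\item A {\bf $\{1,3\}$-graph} is a connected graph in which each vertex has degree $1$ (a {\bf leaf}) or degree $3$ (an {\bf inner} vertex), and at least one vertex is inner. An edge at a leaf is {\bf pendant}.
\item A {\bf good flow} in a $\{1,3\}$-graph is an orientation together with edge values in $\{2,3,4,5\}$, such that $|\ex(v)|\leq1$ at every inner vertex $v$, and every pendant edge has value $2$ or $3$.
\end{itemize}
\end{notation}

\begin{theorem}\label{good}
Every $\{1,3\}$-graph $H$ has a good flow. Moreover, for any pendant edge $e$ and any $t\in\{2,3\}$, it has a good flow $f$ with $f(e)=t$.
\end{theorem}

Theorem \ref{flow} follows by taking a good flow in each component of $G$ and dividing all values by $2$.

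\begin{proof}[Proof of Theorem \ref{good}]
If $H$ has pendant edges, we prove the second assertion and write $a$ for the inner end of $e$. If it has none, all references to $e$, $t$ and $a$ are to be ignored.

We use induction on the number of inner vertices. If there is only one, let two edges of value $2$ enter it and one edge of value $3$ leave it. Any of the three can be $e$. Assume then that there are at least two inner vertices.

\medskip\noindent{\bf Step 1: Bridges.}
Suppose that $H$ has a bridge $b$ which is not pendant. Adding $b$, as a pendant edge, to each of the two components of $H-b$ gives $\{1,3\}$-graphs $H_1$ and $H_2$ with fewer inner vertices, where $e$ belongs to $H_1$, say. By induction, $H_1$ has a good flow $f_1$ with $f_1(e)=t$. Since $f_1(b)\in\{2,3\}$, induction also gives a good flow $f_2$ in $H_2$ with $f_2(b)=f_1(b)$. Reverse all edges of $H_2$, if necessary, so that the two directions of $b$ agree. The union of $f_1$ and $f_2$ is as required.

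So we may assume that every non-pendant edge lies on a cycle. In particular $a$ lies on a cycle, and $e$ is the only pendant edge at $a$.

\medskip\noindent{\bf Step 2: A matching.}
Deleting the leaves of $H$ gives a connected bridgeless graph $B$. Take two copies of $B$, and for each pendant edge of $H$ join the two copies of its inner end by a new edge. The resulting graph is cubic. Any two new edges lie on a common cycle, so only the edge corresponding to $e$ can be a bridge. Lemma \ref{match} gives a perfect matching containing that edge (use any edge if there is no $e$). Its edges which meet the first copy of $B$ define a matching $M$ of $H$, which contains $e$ and covers all inner vertices.

\medskip\noindent{\bf Step 3: A coloring and an orientation.}
The edges outside $M$ form vertex-disjoint cycles and leaf-to-leaf paths, which cover all inner vertices. Select a set $N$ of these edges as follows.
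\begin{itemize}
\item On each path take the second, fourth, sixth, \dots\ edges, counting from one of its ends.
\item On each even cycle take every second edge.
\item On each odd cycle $C$ choose a vertex $z$, with $z=a$ if $a$ lies on $C$, and take the perfect matching of the path $C-z$. If $z=a$, take also one {\bf extra} edge of $C$ at $a$. If $z\neq a$, call $z$ {\bf special}.
\end{itemize}
Edges outside $M\cup N$ are {\bf free}. Every inner vertex which is not special meets an edge of $N$, and $a$ meets exactly one edge of $N$ and one free edge.

Without the extra edge, $M\cup N$ is a union of two matchings, and so is bipartite. The extra edge, if present, joins the component consisting of $e$ to another component, and creates no cycle. We can therefore color the vertices black and white so that every edge of $M\cup N$ has one end of each color.

Direct the edges of $M$ from black to white, and make each of the above cycles and paths a directed cycle or path. At most one of the two pendant edges of a path is in $N$. If one is, choose the direction of the path so that this edge goes from black to white.

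\medskip\noindent{\bf Step 4: The flow.}
Define $f$ by the following rule.

\begin{rrule}\label{values}
\leavevmode
\begin{enumerate}
\item The edge $e$ gets $t$, and the other edges of $M$ get $2$.
\item An edge of $N$ gets $2$ if it goes from black to white, and $5$ otherwise.
\item The free edges entering and leaving a special vertex get, in this order, $4,3$ if the vertex is black, and $3,4$ if it is white.
\item The free edge at $a$ gets $4$ if the edge of $N$ at $a$ has value $2$, and $3$ if that edge has value $5$.
\item All other free edges get $3$.
\end{enumerate}
\end{rrule}

No edge gets two values, since the special vertices lie on disjoint cycles which avoid $a$. Clauses 3 and 4 involve no pendant edge, and pendant edges in $N$ go from black to white. Hence all pendant edges get $2$ or $3$.

Now let $v$ be an inner vertex. Let $m$ be the value of its edge in $M$, and let $p$ and $q$ be the values of its other two edges, entering and leaving $v$ respectively. Put $j(v)=p-q$ if $v$ is black, and $j(v)=q-p$ if $v$ is white. Then
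\[\tag{$*$} |\ex(v)|=|m-j(v)|.\]
If $v$ is special, then $j(v)=1$. If $v$ is black and not special, then $p\in\{3,4,5\}$ and $q\in\{2,3,4\}$, and an edge of $N$ at $v$ gives $p=5$ or $q=2$. Thus $1\leq j(v)\leq3$. The same holds for white vertices, with $p$ and $q$ exchanged. For $v\neq a$ we have $m=2$, so $|\ex(v)|\leq1$. Finally, $j(a)=2$ by Clause 4, so $|\ex(a)|=|t-2|\leq1$. Hence $f$ is a good flow with $f(e)=t$.
\end{proof}

\section{Weak bisections and tightness}\label{tight}

For completeness we derive the two statements which accompany Theorem \ref{flow} in \cite{tarsi}. The arguments and the example follow that article, and the underlying count goes back to Jaeger \cite{jaeger}.

Consider an $(r,\alpha)$-flow in a cubic graph, with $\alpha<3$. There is no source or sink, so every outdegree is $1$ or $2$. Color each vertex by its outdegree. The average outdegree is $\frac32$, so the two color classes have the same size.

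Suppose that $n$ vertices of color $2$ span exactly $k$ edges. Then $2n-k$ edges leave this set and $n-k$ edges enter it. Summing the excesses gives
\[\tag{$**$} \alpha n\geq(2n-k)-(r-1)(n-k).\]
Reversing all edges shows that the same holds for color $1$.

\begin{corollary}[\cite{tarsi}]
Each cubic graph has an {\bf orientable $5$-weak bisection}. That is, in some orientation half of the vertices have outdegree $1$, half have outdegree $2$, and each half induces a forest whose components have at most three vertices.
\end{corollary}

\begin{proof}
For the flow of Theorem \ref{flow}, $(**)$ reads $3k\leq2n$. A monochromatic component has $k\geq n-1$, so $k=n-1$ and $n\leq3$.
\end{proof}

\begin{theorem}[\cite{tarsi}]
Let $\Omega=\{(r,\alpha): r\geq2,\ \alpha\geq\frac12,\ r+3\alpha\geq5\}$. If $(r,\alpha)\in\Omega$, then all cubic graphs have an $(r,\alpha)$-flow. There is a cubic graph which has an $(r,\alpha)$-flow only if $(r,\alpha)\in\Omega$.
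\end{theorem}

\begin{proof}
Let $f$ be a $(3\frac12,\frac12)$-flow. The constant $1$ is a $(2,1)$-flow in the same orientation. Convex combinations of the two realize the whole segment from $(2,1)$ to $(3\frac12,\frac12)$, and the rest of $\Omega$ is reached by increasing $r$ and $\alpha$.

For the second assertion, take three disjoint triangles $a_ib_ic_i$, double each edge $b_ic_i$, and join a new vertex $x$ to $a_1,a_2,a_3$. Consider an $(r,\alpha)$-flow in this graph. We may assume $\alpha<1$, since otherwise $(r,\alpha)\in\Omega$. Some two edges at $x$ both enter it or both leave it. They form the entire cut around $x$ and the remaining triangle, so $4\alpha\geq2$.

By $(**)$ with $n=k=2$, the vertices $b_i$ and $c_i$ differ in color. The color classes have equal size, so two of $x,a_1,a_2,a_3$ have each color, and $x$ shares its color with some $a_i$. One of the paths $xa_ib_i$ and $xa_ic_i$ is then monochromatic, and $(**)$ with $n=3$, $k=2$ gives $r+3\alpha\geq5$.
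\end{proof}

\section{Concluding remarks and an open problem}

The {\bf trace} of a point $(r,\alpha)$ with $\alpha<1$ is $\frac{r-2\alpha}{1-\alpha}$. Both $(3\frac12,\frac12)$ and the point $(5,0)$ of Tutte's $5$-flow Conjecture have trace $5$. Question 10 in Section 4.2 of the arXiv version of \cite{tarsi} asks for a point of trace $5$, with $\alpha<\frac12$, which serves all bridgeless cubic graphs. Rule \ref{values} provides one.

\begin{theorem}\label{third}
Every cubic graph with a perfect matching, and in particular every bridgeless cubic graph, has a $(4,\frac13)$-flow.
\end{theorem}

\begin{proof}
Carry out Steps 3 and 4 with a perfect matching $M$. As there are no leaves, these steps require nothing else, and there is no extra edge. Every vertex $v$ therefore meets a free edge, so $j(v)\in\{1,2\}$. Keep the orientation, and replace $f$ by $1$ on $M$ and by $\frac{2f-1}{3}$ elsewhere. The new values lie in $[1,3]$, and as in $(*)$ the new excess at $v$ has absolute value $|1-\frac23j(v)|=\frac13$. Bridgeless cubic graphs have perfect matchings by Lemma \ref{match}.
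\end{proof}

We do not know whether a similar explicit rule can reach a point of trace $5$ with $\alpha<\frac13$ for all bridgeless cubic graphs.

\end{document}
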